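\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\idp}{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Conjugate Characters and Multiple Zeros]{Conjugate Characters and Multiple Zeros of Dedekind Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11R42; Secondary: 20D20}


\begin{abstract}
We give a short proof that the Dedekind zeta function of a nonabelian Galois extension of a number field has infinitely many multiple nontrivial zeros. The proof uses only abelian $L$-functions: over a suitable subfield, the zeta function is a product of Hecke $L$-functions, two of which coincide. The same idea gives zeros of order at least 3 when the Galois group has an irreducible representation of degree at least 3. This recovers a theorem of Hu, Kaneko, Martin, and Schildkraut without Thompson's classification of minimal simple groups.
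\end{abstract}

\maketitle

\section{Introduction}

Although the zeros of the Riemann zeta function are expected to be simple, Galois symmetry can force a Dedekind zeta function to have multiple zeros in the critical strip $0<\Re(s)<1$. Let $L/K$ be a Galois extension of number fields with group $G$. In Artin's factorization of $\zeta_L(s)$, the $L$-function of an irreducible representation of degree $m$ occurs to the $m$th power. Unless poles of other factors interfere, which the Artin holomorphy conjecture forbids, this produces infinitely many nontrivial zeros of order at least $m$.

Browkin \cite{Bro} obtained such zeros unconditionally for $G=\AGL_1(\F_q)$, with $m=q-1$, and asked whether every nonabelian $G$ gives multiple zeros. Hu, Kaneko, Martin, and Schildkraut \cite[Theorem 1.1]{HKMS} showed that it does.

\begin{theorem}\label{thm:two}
Let $L/K$ be a Galois extension of number fields whose group is nonabelian. Then infinitely many nontrivial zeros of $\zeta_L(s)$ have order at least $2$.
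\end{theorem}

They gave two proofs. The first deduces the result from Stark's theorem \cite[Theorem 3]{Sta} that the Artin $L$-functions of $L/K$ are holomorphic at any point $s\neq1$ where $\zeta_L(s)$ vanishes to order at most $1$. This route uses Artin's formalism for induced characters, the meromorphic continuation supplied by Brauer's induction theorem, and a virtual character formed from orders of vanishing. The second proof studies a minimal counterexample. It uses Artin's formalism, the Aramata--Brauer theorem, Huppert's criterion for a group to be monomial, and a counting lemma for simple groups. They also proved the next case of the prediction \cite[Theorem 1.2]{HKMS}.

\begin{theorem}\label{thm:three}
Let $L/K$ be a Galois extension of number fields whose group has an irreducible complex representation of degree at least $3$. Then infinitely many nontrivial zeros of $\zeta_L(s)$ have order at least $3$.
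\end{theorem}

Their proof of this theorem lies much deeper. The solvable case uses either a theorem of Foote and Wales \cite{FW} or Amitsur's classification \cite{Ami} of groups whose irreducible representations have degree at most $2$. The non-solvable case goes through the five families in Thompson's classification \cite{Tho} of minimal simple groups.

More recently, proofs of Artin holomorphy itself have been announced; see the preprint of Liu \cite{Liu}, which also describes work of Alp\"oge and a collaborator and of Chen. Holomorphy implies both theorems and their analogues for every $m$, but it is a far harder statement, and we make no use of that work.

The purpose of this paper is to derive both theorems from one elementary fact: conjugate one-dimensional characters of a subgroup of $G$ have the same $L$-function. If $A\le G$ is abelian, then $\zeta_L(s)$ is the product of the Hecke $L$-functions of the characters of $A$. An element that normalizes $A$ without centralizing it therefore makes two factors equal, and a one-paragraph count finds such a subgroup and element. This is the whole proof of Theorem \ref{thm:two}. It involves no induced characters, no representations of degree greater than $1$, and none of the theorems of Brauer, Aramata--Brauer, Stark, or Huppert. For Theorem \ref{thm:three} we find three equal factors, using Sylow's theorems and the transfer in place of any classification. Apart from basic algebra, the only result we quote is Lemma \ref{lem:hecke} on abelian $L$-functions, which underlies the proofs in \cite{HKMS} as well.

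The group-theoretic ingredients are classical. Lemma \ref{lem:zassenhaus} is due to Zassenhaus \cite{Zas}, and Lemma \ref{lem:index-two} is a variant of Frobenius's normal complement theorem. We prove both in full. Our contribution is the reduction of the two theorems to these facts.

\section{Preliminaries}

Throughout, $L/K$ is a Galois extension of number fields with group $G$. For a subgroup $H\le G$, we write $H'$ for its commutator subgroup, $L^H$ for its fixed field, and $\widehat H=\Hom(H,\C^\times)$. For $g\in G$ and $\lambda\in\widehat H$, we put $H^g=g^{-1}Hg$ and define $\lambda^g\in\widehat{H^g}$ by
\[
\lambda^g(x)=\lambda(gxg^{-1}).
\]
In particular, the normalizer $N_G(H)$ acts on $\widehat H$, and $H$ acts trivially.

\begin{definition}
Regard $\lambda\in\widehat H$ as a character of the abelian group $\Gal(L^{H'}/L^H)=H/H'$. For a prime $\idp$ of $L^H$, let $\lambda(\idp)$ be the value of $\lambda$ on a Frobenius element at $\idp$ if $\lambda$ is trivial on the inertia group at $\idp$, and let $\lambda(\idp)=0$ otherwise. For $\Re(s)>1$, set
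\[
L(s,\lambda)=\prod_{\idp}\left(1-\lambda(\idp)N(\idp)^{-s}\right)^{-1}.
\]
\end{definition}

By class field theory, this is the $L$-function of a primitive Hecke character of $L^H$. We need the following standard properties. See \cite[Chapter VII, \S\S8 and 10]{Neu} for the factorization and continuation, and \cite[Theorem 5.8 and \S5.10]{IK} for the zeros.

\begin{lemma}\label{lem:hecke}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item[(a)] We have $\zeta_{L^{H'}}(s)=\prod_{\lambda\in\widehat H}L(s,\lambda)$, and the factor with $\lambda=1$ is $\zeta_{L^H}(s)$.
\item[(b)] Each $L(s,\lambda)$ extends holomorphically to $\C\setminus\{1\}$ and has infinitely many zeros in the strip $0<\Re(s)<1$.
\end{enumerate}
\end{lemma}

The next observation is the source of all our multiple zeros.

\begin{lemma}\label{lem:conjugate}
If $\lambda\in\widehat H$ and $g\in N_G(H)$, then $L(s,\lambda^g)=L(s,\lambda)$.
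\end{lemma}

\begin{proof}
The automorphism $g$ maps each of $L^H$ and $L^{H'}$ to itself. It permutes the primes of $L^H$, preserving norms, and $x\mapsto gxg^{-1}$ carries the inertia group and Frobenius elements at $\idp$ to those at $g\idp$. Thus $\lambda^g(\idp)=\lambda(g\idp)$, and one Euler product is a rearrangement of the other.
\end{proof}

\section{A Theorem of Zassenhaus}

Zassenhaus \cite{Zas} proved that a finite group is abelian if the normalizer of each abelian subgroup equals its centralizer; see also Goheen \cite{Goh}. We state this in terms of characters. The count in the proof is of a kind that goes back to Miller and Moreno \cite{MM}, and a version for simple groups appears in \cite[Section 2]{HKMS}.

\begin{lemma}[Zassenhaus]\label{lem:zassenhaus}
Let $G$ be a finite nonabelian group. Then $\lambda^g\ne\lambda$ for some abelian subgroup $A$, some $\lambda\in\widehat A$, and some $g\in N_G(A)$.
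\end{lemma}

\begin{proof}
Passing to a minimal nonabelian subgroup, we may assume that all proper subgroups of $G$ are abelian. Let $Z$ be the center of $G$. For $x\notin Z$, the centralizer $A_x$ of $x$ satisfies $Z\subsetneq A_x\subsetneq G$, so it is abelian. If $y\in A_x\setminus Z$, then $A_x\le A_y$, and by symmetry $A_x=A_y$. Hence the distinct sets $A_x\setminus Z$ partition $G\setminus Z$, and $G$ permutes them by conjugation.

Suppose that every $A_x$ is its own normalizer. Then the conjugates of $A_x\setminus Z$ cover exactly
\[
[G:A_x]\bigl(|A_x|-|Z|\bigr)=|G|-[G:A_x]\,|Z|
\]
elements. This number is less than $|G|-|Z|$ because $A_x\ne G$, and it is at least $|G|/2$ because $|Z|\le|A_x|/2$. So one orbit covers too few elements to make up $G\setminus Z$, and two cover too many, a contradiction.

Therefore some $A=A_x$ is normalized by an element $g\notin A$. Then $x$ and $gxg^{-1}$ are distinct elements of the abelian group $A$, and we take any $\lambda\in\widehat A$ that separates them.
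\end{proof}

\section{Proof of Theorem \ref{thm:two}}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $A$, $\lambda$, and $g$ from Lemma \ref{lem:zassenhaus}. Since $A'=1$, Lemmas \ref{lem:hecke}(a) and \ref{lem:conjugate} give
\[
\zeta_L(s)=\prod_{\mu\in\widehat A}L(s,\mu)=L(s,\lambda)^2\prod_{\mu\in\widehat A\setminus\{\lambda,\lambda^g\}}L(s,\mu).
\]
By Lemma \ref{lem:hecke}(b), every factor is holomorphic in the critical strip, and $L(s,\lambda)$ has infinitely many zeros there. Each of these is a zero of $\zeta_L(s)$ of order at least $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

The preceding argument extends at once from abelian to solvable subgroups.

\begin{lemma}\label{lem:orbit}
Let $H\le G$ be solvable, and suppose that the $N_G(H)$-orbit of $\lambda\in\widehat H$ has length $m$. Then $\zeta_L(s)/L(s,\lambda)^m$ is holomorphic on $\C\setminus\{1\}$. In particular, infinitely many nontrivial zeros of $\zeta_L(s)$ have order at least $m$.
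\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:hecke} to each term of the derived series $H'\ge H''\ge\dots\ge1$ shows that $\zeta_L(s)/\zeta_{L^{H'}}(s)$ is holomorphic on $\C\setminus\{1\}$. By Lemma \ref{lem:conjugate}, at least $m$ factors of $\zeta_{L^{H'}}(s)=\prod_{\mu\in\widehat H}L(s,\mu)$ equal $L(s,\lambda)$. Both claims now follow from Lemma \ref{lem:hecke}(b).
\end{proof}

It remains to study the finite groups $G$ with the following property, which passes to subgroups:
\begin{equation}\label{eq:star}\tag{$*$}
\text{for every solvable $H\le G$, all $N_G(H)$-orbits on $\widehat H$ have length at most $2$.}
\end{equation}
Under \eqref{eq:star}, an orbit of odd length is a single point. The next proof combines this remark with the usual Sylow intersection and transfer argument for Frobenius's normal complement theorem; compare \cite[Chapter 5]{Isa}.

\begin{lemma}\label{lem:index-two}
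A finite group $G$ of even order satisfying \eqref{eq:star} has a subgroup of index $2$.
\end{lemma}

\begin{proof}
Fix a Sylow $2$-subgroup $P$ and a surjective homomorphism $\lambda\colon P\to\{\pm1\}$. We will extend $\lambda$ to a homomorphism $G\to\{\pm1\}$. For a $2$-subgroup $D$ of $G$, put
\[
X(D)=\{\lambda^g|_D : g\in G,\ D\le P^g\}.
\]
This set is nonempty by Sylow's theorems. We first show, by downward induction on $|D|$, that it has only one element.

Let $N=N_G(D)$, let $S\ge D$ be a Sylow $2$-subgroup of $N$, and choose $\nu\in X(S)$. Since $S$ fixes $\nu|_D$, the $N$-orbit of $\nu|_D$ has odd length, so it is a single point by \eqref{eq:star}. It therefore suffices to show that each $\mu=\lambda^g|_D\in X(D)$ lies in this orbit.
\begin{enumerate}
\item If $D=P^g$, then $S=D$ and $\nu=\lambda^h$ for some $h$ with $P^h=D$. The element $n=g^{-1}h$ lies in $N$, and $\mu^n=\nu$.
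\item If $D\subsetneq P^g$, then $E=N\cap P^g$ strictly contains $D$, since a proper subgroup of a $2$-group is proper in its normalizer. Choose $n\in N$ with $E^n\le S$. The restrictions of $\lambda^{gn}$ and $\nu$ to $E^n$ both lie in $X(E^n)$, so they agree by induction. Restricting further to $D^n=D$ gives $\mu^n=\nu|_D$.
\end{enumerate}
This completes the induction. Taking $D=\langle y\rangle$, we obtain
\begin{equation}\label{eq:fusion}
\lambda(t^{-1}yt)=\lambda(y)\qquad\text{whenever $t\in G$ and $y,\,t^{-1}yt\in P$.}
\end{equation}

Now let $t_1,\dots,t_r$ represent the left cosets of $P$ in $G$, so that $r$ is odd. For $x\in G$, write $xt_i=t_{\sigma(i)}p_i$ with $p_i\in P$, and put $\tau(x)=\prod_i\lambda(p_i)$. This is the transfer followed by $\lambda$, so it is a homomorphism $G\to\{\pm1\}$ independent of the representatives. Given $x\in P$, choose representatives of the form $t,xt,\dots,x^{k-1}t$ along each cycle of $x$ on $G/P$. By \eqref{eq:fusion}, a cycle of length $k$ contributes $\lambda(t^{-1}x^kt)=\lambda(x)^k$. Hence $\tau(x)=\lambda(x)^r=\lambda(x)$, and $\ker\tau$ has index $2$.
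\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If \eqref{eq:star} fails, then Lemma \ref{lem:orbit} gives the required zeros. So it suffices to show that \eqref{eq:star} forces every irreducible representation $V$ of $G$ to have dimension at most $2$.

Repeated use of Lemma \ref{lem:index-two} gives a chain of subgroups, each of index $2$ in the preceding one, from $G$ down to a subgroup $B$ of odd order. A subgroup of index $2$ contains all elements of odd order, so $B$ is exactly the set of elements of odd order in $G$. Thus $B$ is normal and $G/B$ is a $2$-group. All orbits of subgroups of $B$ have odd length, so \eqref{eq:star} and Lemma \ref{lem:zassenhaus} show that $B$ is abelian. In particular, $G$ is solvable.

Let $\overline G$ be the image of $G$ in $\GL(V)$, and let $A$ be maximal among the abelian normal subgroups of $\overline G$ that contain the image of $B$. Then $A$ equals its centralizer $C$ in $\overline G$. Otherwise the normal subgroup $C/A$ of the $2$-group $\overline G/A$ would contain an element $cA\neq A$ central in $\overline G/A$, and $\langle A,c\rangle$ would be a larger abelian normal subgroup.

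Choose a common eigenvector $v\ne0$ of $A$, with character $\lambda\in\widehat A$, and let $\Omega$ be the $\overline G$-orbit of $\lambda$. Applying \eqref{eq:star} to the preimage of $A$ in $G$ gives $|\Omega|\le2$. The vectors $g^{-1}v$ with $g\in\overline G$ span $V$, and $A$ acts on $g^{-1}v$ through $\lambda^g$. Hence the characters in $\Omega$ separate the elements of $A$. An element of $\overline G$ that fixes every member of $\Omega$ therefore centralizes $A$, and so lies in $A$. It follows that $[\overline G:A]\le2$. Since the line $\C gv$ depends only on the coset $gA$, we conclude that $\dim V\le2$.
\end{proof}

\section{Conclusion}

In both theorems, the multiple zeros come from the square or cube of a single Hecke $L$-function dividing $\zeta_L(s)$. Browkin's example has the same explanation: the $q-1$ nontrivial characters of the translation subgroup of $\AGL_1(\F_q)$ form one orbit, and Lemma \ref{lem:orbit} applies with $m=q-1$.

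Two small groups mark the limits of the method. First, abelian subgroups do not suffice for Theorem \ref{thm:three}. The group $\SL_2(\F_3)$ has an irreducible representation of degree $3$, but its abelian subgroups are cyclic of order $1$, $2$, $3$, $4$, or $6$, and so have at most two automorphisms. The required orbit consists of the three nontrivial one-dimensional characters of its quaternion subgroup.

Second, Lemma \ref{lem:orbit} alone does not give the statement for all degrees $m$ conjectured in \cite[Section 6]{HKMS}. The alternating group $A_5$ has irreducible representations of degrees $4$ and $5$, but each of its nontrivial subgroups has index at most $3$ in its normalizer. No orbit then has length greater than $3$.

\end{document}
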